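# STRONGLY ALMOST DISJOINT FAMILIES WITHOUT SMALL TRANSVERSALS

Claude

*Autonomous unpublished manuscript*

*Abstract.* Hajnal, Juhász and Shelah proved that, for each regular $\varrho$, GCH is consistent with $M(\varrho^{(+\varrho+1)},\varrho^+,\varrho)\nrightarrow B$, and also with $M(\varrho^{(+\varrho+1)},\lambda,\varrho)\nrightarrow B(\varrho^+)$ for $\varrho<\lambda\le\varrho^{(+\varrho+1)}$. They used a supercompact cardinal for the first result and a 2-huge cardinal for the second. We give one short, self-contained proof of both, for which a supercompact cardinal is enough. Our counterexamples consist of the columns of a rectangle together with graphs of partial functions.

## §1. Introduction

This note simplifies the proof, given in [HJSh2], that a theorem of Erdős and Hajnal on transversals cannot be improved. We begin with the notation.

A family $\mathcal A$ is *$\mu$-almost disjoint* ($\mu$-a.d.) if $|A\cap A'|<\mu$ for distinct $A,A'\in\mathcal A$. Let $T$ be a set that meets every member of $\mathcal A$. We call $T$ a *$\sigma$-transversal* if all these intersections have size $<\sigma$. If some such $T$ includes no member of $\mathcal A$, then $\mathcal A$ has *property $B$*. We write $M(\kappa,\lambda,\mu)\to B(\sigma)$ if every $\mu$-a.d. family $\mathcal A\subset[\kappa]^\lambda$ of size $\kappa$ has a $\sigma$-transversal, and $M(\kappa,\lambda,\mu)\to B$ if every such family has property $B$.

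Throughout, $\varrho$ is an infinite regular cardinal and $\widehat\varrho=\varrho^{(+\varrho+1)}$. A forcing is *$\varrho$-closed* if its decreasing sequences of length $<\varrho$ have lower bounds.

The positive result in question comes from [EH].

**1.1. Theorem.** (GCH) *$M(\kappa,\lambda,\varrho)\to B(\varrho^+)$ holds whenever $\varrho\le\lambda\le\kappa<\widehat\varrho$.*

For $\varrho=\omega$, it was shown in [HJSh1] that this can fail at $\kappa=\widehat\varrho$. The general case was settled by the two main results of [HJSh2], which we state together.

**1.2. Theorem.** *Assume GCH.*

(a) *If there is a supercompact cardinal above $\varrho$, then some $\varrho$-closed forcing extension satisfies GCH and $M(\widehat\varrho,\varrho^+,\varrho)\nrightarrow B$.*

(b) *If there is a 2-huge cardinal above $\varrho$, then some $\varrho$-closed forcing extension satisfies GCH and $M(\widehat\varrho,\lambda,\varrho)\nrightarrow B(\varrho^+)$ for all $\lambda$ with $\varrho<\lambda\le\widehat\varrho$.*

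(The condition $\varrho<\lambda$ is tacit in [HJSh2]. For $\lambda=\varrho$ the whole underlying set is a $\varrho^+$-transversal.)

It is asked in [HJSh2] whether (b) really requires a stronger hypothesis than (a). We prove both parts at once, in a form which shows that it does not.

**1.3. Theorem.** *Assume GCH, and let $\kappa>\varrho$ be $\kappa^{(+\varrho+1)}$-supercompact. Then some $\varrho$-closed forcing $P$ forces GCH together with*
$$M(\widehat\varrho,\varrho^+,\varrho)\nrightarrow B\qquad\text{and}\qquad M(\widehat\varrho,\lambda,\varrho)\nrightarrow B(\varrho^+)\ \text{ for all }\ \varrho<\lambda\le\widehat\varrho .$$

Recall that $\kappa$ is $\chi$-supercompact if there is an elementary embedding $j\colon V\to N$ into a transitive class, with critical point $\kappa$, such that $j(\kappa)>\chi$ and ${}^\chi N\subset N$. If $j$ witnesses that $\kappa$ is 2-huge, then $j(\kappa)$ is inaccessible, hence larger than $\kappa^{(+\varrho+1)}$, and $N$ is closed under $j(\kappa)$-sequences. So 1.3 contains both parts of 1.2.

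The proof passes through the following statement.

$(\star)$ There are a stationary set $S\subset\widehat\varrho$ and sets $L_\delta\in[\delta]^{\varrho^+}$, for $\delta\in S$, such that $|L_\gamma\cap L_\delta|<\varrho$ whenever $\gamma\ne\delta$.

Theorem 1.3 follows at once from the next two results.

**1.4. Theorem.** *Under the hypotheses of 1.3, some $\varrho$-closed forcing $P$ forces GCH and $(\star)$.*

**1.5. Theorem.** *GCH and $(\star)$ imply all the negative relations listed in 1.3.*

The main saving is in 1.5. In [HJSh2], $(\star)$ serves only for part (a). Part (b) is based on a "stick" principle, which asks for a $\varrho$-a.d. family in $[\widehat\varrho\,]^{\varrho^+}$ having a member inside every unbounded subset of $\widehat\varrho$. That principle is obtained by a transfinite recursion whose verification uses the 2-huge cardinal. It is then carried through two forcings and applied to $\lambda=\widehat\varrho$. Smaller values of $\lambda$ need a stepping-down lemma and a further theorem of [EH].

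We observe that one need not catch all unbounded sets, but only *graphs of functions*. Partial functions with almost disjoint domains have almost disjoint graphs, whatever their values are, so ordinary diamond-type guessing along $(\star)$ is enough. The graphs can then be padded to any size $\lambda$. This makes §§3–4 of [HJSh2] unnecessary for 1.2.

Theorem 1.4 is essentially proved in [HJSh2, §2], and the two ideas of our §2, the closed sets and the thinning forcing, are taken from there. We shorten that argument by dispensing with Solovay's theorem on the supremum function and with one of the two factors of the forcing. The argument of §3 is classical. Our proofs assume only textbook facts about cardinal arithmetic, $\Delta$-systems and forcing (see [K]).

The closest later work known to us is [HJSSz, §9], which treats only $\varrho=\omega$. There a supercompact cardinal is used to get sharp lower bounds for conflict free colorings of $\omega$-a.d. families of size $\aleph_{\omega+1}$. As we recall it, the argument derives a stick-like family from $(\star)$, which together with [HJSh2, §3] would give 1.3 for $\varrho=\omega$. We therefore claim no priority for the weakened hypothesis in that case.

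## §2. The proof of 1.4

Assume the hypotheses of 1.3, and put $\theta=\kappa^{(+\varrho)}$ and $\chi=\theta^+$. We first find a version of $(\star)$ in the ground model, with a singular cardinal in place of $\varrho$.

**2.1. Lemma.** *There are a singular cardinal $\mu<\kappa$ of cofinality $\varrho$, a stationary set $S\subset\chi$, and sets $A_\delta\in[\delta]^{\mu^+}$, for $\delta\in S$, such that $|A_\gamma\cap A_\delta|<\mu$ whenever $\gamma\neq\delta$.*

*Proof.* By GCH there is an injection $c\colon[\chi]^\varrho\to\chi$. Call $A\subset\chi$ *$c$-closed* if $c$ maps $[A]^\varrho$ into $A$. For each singular $\mu<\kappa$ of cofinality $\varrho$ let
$$S_\mu=\{\sup A\colon A\subset\chi\text{ is $c$-closed and has order type }\mu^+\}.$$
We claim that every club $C\subset\chi$ meets some $S_\mu$.

Let $j\colon V\to N$ witness that $\kappa$ is $\chi$-supercompact, and put $A=j[\chi]\in N$. In $N$, the order type of $A$ is $\theta^+$, and $\theta<j(\kappa)$ is a singular cardinal of cofinality $\varrho=j(\varrho)$. Since $\varrho<\kappa$, each $x\in[A]^\varrho$ has the form $j[y]=j(y)$ with $y\in[\chi]^\varrho$, and then $j(c)(x)=j(c(y))\in A$. Thus $A$ is $j(c)$-closed. Also $\sup A<j(\chi)$, because $j(\chi)>\chi$ is regular in $N$, and therefore $\sup A=\sup j[C]\in j(C)$. The claim follows by elementarity.

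So the union of the sets $S_\mu$ is stationary. As $\kappa<\chi=\operatorname{cf}(\chi)$, one of them, say $S=S_\mu$, is stationary. For each $\delta\in S$ choose a $c$-closed set $A_\delta$ of order type $\mu^+$ with supremum $\delta$.

If $\gamma<\delta$ are in $S$, then $I=A_\gamma\cap A_\delta$ is bounded in $A_\delta$, so $|I|\le\mu$. Moreover $c$ maps $[I]^\varrho$ injectively into $I$. Since $\mu^\varrho>\mu$ by König's theorem, $|I|=\mu$ is impossible. ∎

Fix $\mu$, $S$ and the sets $A_\delta$ as in 2.1. Let $Q$ be the set of partial functions $p$ from $\mu^+$ to $\{0,1\}$ such that
$$|p|<\mu\qquad\text{and}\qquad|p^{-1}\{1\}|<\varrho,$$
ordered by reverse inclusion. Then $Q$ is $\varrho$-closed because $\operatorname{cf}(\mu)=\varrho$, and $|Q|=\mu^+$ by GCH. Below, $\mu^+$ and $\kappa^+$ always denote the successors computed in $V$.

**2.2. Lemma.** *$Q$ is $\mu^+$-CC. In $V^Q$ we have $\varrho^+=\mu^+$, and there is an unbounded $X\subset\mu^+$ such that $|X\cap H|<\varrho$ for every $H\in([\mu^+]^{<\mu})^V$.*

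*Proof.* Let $p_i\in Q$ for $i<\mu^+$, and put $a_i=p_i^{-1}\{1\}$. After thinning out we may assume that $|p_i|\le\nu$ for a fixed infinite cardinal $\nu<\mu$. Since $\mu^{<\varrho}=\mu$, we may also assume that the $a_i$ form a $\Delta$-system, with root $r$ say.

The sets $a_i\setminus r$ are pairwise disjoint and $\nu^+<\mu$. Hence there is $k\in\mu^+\setminus\nu^+$ such that $a_k\setminus r$ misses $\bigcup_{i<\nu^+}\operatorname{dom}p_i$, and then there is $i<\nu^+$ such that $a_i\setminus r$ misses $\operatorname{dom}p_k$. A point at which $p_i$ and $p_k$ disagree would lie in both domains and in $(a_i\cup a_k)\setminus r$. There is no such point, so $p_i\cup p_k\in Q$. This proves the chain condition.

Let $G\subset Q$ be generic and put $X=\bigcup\{p^{-1}\{1\}\colon p\in G\}$. For $H\subset\mu^+$ in $V$, density gives the following.

(i) If $|H|^V<\mu$, then $|X\cap H|<\varrho$, since any condition can be extended by zeros so that its domain includes $H$.

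(ii) If $|H|^V\ge\mu$, then $X\cap H\neq\emptyset$, since any condition is undefined at some point of $H$ and can be given the value $1$ there.

By (ii), $X$ is unbounded in $\mu^+$. By (i) and $\operatorname{cf}(\mu)=\varrho$, we have $|X\cap\mu|\le\varrho$. But in $V$ we can split $\mu$ into $\mu$ sets of size $\mu$, and $X$ meets each of them by (ii). So $|\mu|=\varrho$ in $V[G]$. As $\mu^+$ is preserved, it becomes $\varrho^+$. ∎

We can now finish the proof of 1.4. In $V$ fix bijections $e_\delta\colon\mu^+\to A_\delta$ for $\delta\in S$, and in $V^Q$ put $L_\delta=e_\delta[X]\in[\delta]^{\varrho^+}$. For distinct $\gamma,\delta\in S$, the set $H=e_\delta^{-1}[A_\gamma\cap A_\delta]$ belongs to $V$ and has size $<\mu$ there. Consequently
$$|L_\gamma\cap L_\delta|\le|X\cap H|<\varrho .$$

To turn $\chi$ into $\widehat\varrho$, let $R\in V^Q$ be the usual collapse of $\kappa$ to $\varrho^+$, whose conditions are the maps from ordinals $<\varrho^+$ into $\kappa$. It is $\varrho^+$-closed, and it has size $\kappa$ because $\kappa$ is still inaccessible in $V^Q$. Thus $P=Q*\dot R$ is $\varrho$-closed and has a dense subset of size $\kappa$. In particular $P$ preserves the cardinals above $\kappa$ and the stationarity of $S$. In $V^P$ we have $\varrho^+=\mu^+$ and $\varrho^{++}=\kappa^+$, hence $\varrho^{(+\varrho)}=\theta$ and $\widehat\varrho=\chi$. So the sets $L_\delta$ witness $(\star)$.

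Finally we check GCH in $V^P$. Below $\varrho$ it is preserved by closure. There are at most $(\mu^+)^\mu=\mu^+$ nice $Q$-names for subsets of $\varrho$, and $R$ adds no such subsets, so $2^\varrho=\varrho^+$. For a $V$-cardinal $\sigma\ge\kappa$, there are at most $(2^\kappa)^\sigma=\sigma^+$ nice names, over the dense subset of $P$, for subsets of $\sigma$. As $|\kappa|=\varrho^+$ in $V^P$, this covers all the remaining cardinals. ∎

## §3. Guessing functions

From now on we work in any model of GCH and $(\star)$. We fix $S$ and $\langle L_\delta\colon\delta\in S\rangle$ as in $(\star)$, and write $\theta=\varrho^{(+\varrho)}$ and $\chi=\theta^+=\widehat\varrho$.

The next lemma is immediate from $\diamondsuit(S)$: restrict the function guessed at $\delta$ to $L_\delta$. The proof in [HJSh2] quotes $\diamondsuit(S)$ as a known consequence of GCH. To be self-contained we prove directly the little that we need, by the counting argument of Gregory [G] and Shelah [Sh], followed by Kunen's device for reducing many guesses to one [K, Ch. II, §7].

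**3.1. Lemma.** *There are functions $g_\delta$ into $\chi$, for $\delta\in S$, with $\operatorname{dom}g_\delta\in[L_\delta]^{\varrho^+}$, such that every $f\colon\chi\to\chi$ extends some $g_\delta$.*

*Proof.* Write each $\delta\in S$ as a union of $\varrho$ pieces of size $<\theta$. Since $\theta>\varrho^+$ is a strong limit cardinal, at most $\theta$ functions map a member of $[L_\delta]^{\varrho^+}$ into a single piece of $\delta$. List them, with repetitions allowed, as $\langle h_{\delta,\xi}\colon\xi<\theta\rangle$. By GCH we can also write ${}^\theta\chi=\{s_\beta\colon\beta<\chi\}$. Define
$$g_{\delta,\xi}(\alpha)=s_{h_{\delta,\xi}(\alpha)}(\xi)\qquad\text{for }\alpha\in\operatorname{dom}h_{\delta,\xi}.$$
We show that $\langle g_{\delta,\xi}\colon\delta\in S\rangle$ works for some $\xi<\theta$.

If not, choose for each $\xi$ a function $f_\xi\colon\chi\to\chi$ that extends no $g_{\delta,\xi}$ with $\delta\in S$. Take $h\colon\chi\to\chi$ such that $s_{h(\alpha)}=\langle f_\xi(\alpha)\colon\xi<\theta\rangle$ for all $\alpha<\chi$. As $S$ is stationary, some $\delta\in S$ satisfies $h[\delta]\subset\delta$. Then $h$ sends $\varrho^+$ points of $L_\delta$ into the same piece of $\delta$, so $h_{\delta,\xi}\subset h$ for some $\xi$. This gives $g_{\delta,\xi}\subset f_\xi$, a contradiction. ∎

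## §4. The proof of 1.5

Let $\varrho^+\le\lambda\le\chi$. Take the functions $g_\delta$ from 3.1 and regard them as subsets of $\chi\times\chi$, each of size $\varrho^+$. If $\lambda=\varrho^+$, put $Z_\delta=\emptyset$ for $\delta\in S$. Otherwise let the $Z_\delta$ be pairwise disjoint sets of size $\lambda$, all disjoint from $\chi\times\chi$. Our family is
$$\mathcal A=\big\{\{\alpha\}\times\lambda\colon\alpha<\chi\big\}\ \cup\ \big\{g_\delta\cup Z_\delta\colon\delta\in S\big\}.$$
It consists of $\chi$ sets of size $\lambda$ and its union has size $\chi$, so it may be identified with a subfamily of $[\chi]^\lambda$.

The columns $\{\alpha\}\times\lambda$ are pairwise disjoint. A column meets $g_\delta\cup Z_\delta$ in at most one point, because $g_\delta$ is a function. For $\gamma\ne\delta$, the intersection of $g_\gamma\cup Z_\gamma$ and $g_\delta\cup Z_\delta$ is $g_\gamma\cap g_\delta$. This is a function whose domain lies in $L_\gamma\cap L_\delta$, so it has size $<\varrho$. Hence $\mathcal A$ is $\varrho$-a.d.

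Suppose that $T$ meets every member of $\mathcal A$. Choosing a point of $T$ in each column, we obtain a function $f\colon\chi\to\lambda$ with $f\subset T$. By 3.1 there is $\delta\in S$ such that
$$g_\delta\subset f\subset T .$$
So $T$ has at least $\varrho^+$ points in $g_\delta\cup Z_\delta$, and is not a $\varrho^+$-transversal. This proves $M(\widehat\varrho,\lambda,\varrho)\nrightarrow B(\varrho^+)$. When $\lambda=\varrho^+$, the set $g_\delta\subset T$ is itself a member of $\mathcal A$, which proves $M(\widehat\varrho,\varrho^+,\varrho)\nrightarrow B$. Thus 1.5, and with it 1.3, is established. ∎

## References

[EH] P. Erdős and A. Hajnal, On a property of families of sets, Acta Math. Acad. Sci. Hungar. **12** (1961), 87–123.

[G] J. Gregory, Higher Souslin trees and the generalized continuum hypothesis, J. Symbolic Logic **41** (1976), 663–671.

[HJSh1] A. Hajnal, I. Juhász and S. Shelah, Splitting strongly almost disjoint families, Trans. Amer. Math. Soc. **295** (1986), 369–387.

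[HJSh2] A. Hajnal, I. Juhász and S. Shelah, Strongly almost disjoint families, II, arXiv:math/9812114; published as Strongly almost disjoint families, revisited, Fund. Math. **163** (2000), 13–23. Section numbers refer to the arXiv version.

[HJSSz] A. Hajnal, I. Juhász, L. Soukup and Z. Szentmiklóssy, Conflict free colorings of (strongly) almost disjoint set-systems, Acta Math. Hungar. **131** (2011), 230–274; arXiv:1004.0181.

[K] K. Kunen, Set Theory. An Introduction to Independence Proofs, North-Holland, Amsterdam, 1980.

[Sh] S. Shelah, On successors of singular cardinals, in: Logic Colloquium '78, North-Holland, Amsterdam, 1979, 357–380.
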